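# Uniform Inference on Linear Programs without Known Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budanova and Mbakop (2026) show that when a linear program with estimated inputs has a finite value, that value admits a pointwise valid confidence interval of length $O_p(N^{-1/2})$. We determine how far this theorem can be made uniform. Our interval keeps both conclusions and is uniformly valid over programs with primal and dual solutions of norm up to any prescribed $R_N=o(\sqrt N)$. The only further requirement is that one of three constraint qualifications holds with a margin exceeding the sampling error, which is eventually true of every fixed program. Both rate restrictions are sharp. When all inputs are estimated, uniform validity over bounded solutions is compatible with $N^{-1/2}$ length at a program if and only if its primal *or* its dual optimal set is bounded. We also give the exact criterion under known linear restrictions on the constraint matrix. The interval uses normal critical values and reduces to the Wald interval at regular programs.

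## 1 Introduction

This paper concerns confidence intervals for the optimal value
$$
v(\mu)=\max\{\rho^\top x\mid Mx\le\beta\},\qquad M\in\mathbb R^{p\times d},\tag{1.1}
$$
of a linear program (LP) whose inputs $\mu=(\rho,\beta,M)$ are estimated at rate $N^{-1/2}$. We write $X$ for the optimal set of (1.1) and $Y$ for that of its dual, $\min\{\beta^\top y\mid y\ge0,\ M^\top y=\rho\}$.

The main result of Budanova and Mbakop (2026, henceforth BM), their Theorem 5.6, gives valid one- and two-sided intervals localized within $O_p(N^{-1/2})$ of any finite $v(\mu)$. It applies to a fixed data-generating process (DGP). Their uniform results for two-sided intervals require either a bounded Hoffman constant or known bounds on both the primal and the dual variables. Some such condition is needed for their procedure: Example 2.1 shows that its worst-case coverage can be near zero with one variable and two constraints.

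Our first contribution is an interval that has BM's two properties and is uniformly valid over a much larger class. Let $\mathcal Q(R)$ denote the DGPs under which some optimal primal–dual pair has both $\ell_1$-norms at most $R$, and prescribe any diverging $R_N=o(\sqrt N)$. The interval is uniformly valid over $\mathcal Q(R_N)$, excluding only programs at which three different constraint qualifications all fail to within sampling error (Theorem 5.3). If the constraints confine $x$ to a fixed polytope, nothing is excluded. Slater's condition may then fail, the Hoffman constant is unrestricted, and the multipliers may grow almost as fast as $\sqrt N$. We also dispense with BM's bootstrap and nondegeneracy assumptions.

Our second contribution is to show that these restrictions are sharp. Suppose all inputs are estimated. Among intervals uniformly valid over all of $\mathcal Q(R_N)$, the best order of length at $\mu$ is
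$$
N^{-1/2}\ \text{ if $X$ or $Y$ is bounded},\qquad R_NN^{-1/2}\ \text{ if both are unbounded},
$$
and a single interval attains both rates. With $R_N=c\sqrt N$, even consistency can be impossible (Theorems 5.5 and 5.6).

Our third contribution treats known linear restrictions on $M$, such as deterministic entries. For $R_N=O(N^{1/4})$ we identify exactly the programs that obstruct uniformity, and we show that the exponent $1/4$ is sharp in this generality (Theorem 5.7).

**Related literature.** Besides BM, the closest work is Voronin (2025). For bounded feasible sets, he obtains a pointwise $\sqrt N$-consistent estimator from any diverging penalty of order $o(\sqrt N)$, by showing that the selected binding constraints determine the value exactly. He also obtains a uniformly valid bound by taking an envelope over plausible systems of binding constraints. That bound requires his $\delta$-condition, which keeps the nonsingular binding submatrices well conditioned. We use both ideas. Our systems may be ill conditioned, and boundedness may come from either the primal or the dual.

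Chen, Simchi-Levi and Xiong (2026) obtain exact pointwise inference from an estimated penalty and subsampling. Goff and Mbakop (2025), Cox, Shi and Shimizu (2025), and Bai et al. (2026) develop uniformly valid feasibility tests under conditioning or rank assumptions. BM show that inverting such tests directly can give intervals that do not shrink. The idea of an estimated box, which we use when both optimal sets are unbounded, is BM's.

For linear equations, the product form of the bias in Proposition 3.1 and the regularization of nonunique nuisance parameters appear in Bennett et al. (2022). Graham and Rotnitzky (2026) study how norm bounds on primal and dual solutions affect local inference in linear inverse problems. Maximizing over a preliminary confidence set follows Berger and Boos (1994). Our negative results use arguments of the type in Dufour (1997) and Hirano and Porter (2012).

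On the deterministic side, Robinson (1977) shows that stability under all small perturbations requires *both* optimal sets to be bounded. Gisbert et al. (2019) study the value on its domain when $M$ is fixed.

Section 2 gives examples, and Section 3 the underlying facts about LPs. Section 4 constructs the intervals, and Section 5 states their properties. The main proofs are in the Appendix.

### 1.1 Notation

The dimensions $p,d$ are fixed, and $\mu$ is identified with the vector of its entries. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, $\operatorname{dist}$ the Euclidean distance, and $d_{\rm Pr}$ the Prohorov distance. We set $[u]=1+\|u\|_1$. For $I\subseteq\{1,\dots,p\}$, let
$$K_I=\{y\in\mathbb R^p_+\mid y_i=0\text{ for }i\notin I\}.$$
The recession cone of a polyhedron $P$ is $\operatorname{rec}P$. The standard normal distribution function and quantiles are $\Phi$ and $z_{1-\alpha}$. Throughout, $\alpha\in(0,1/2)$.

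## 2 Motivating Examples

**Example 2.1 (An intersection bound).** Maximize $x$ subject to $x\le\beta_1$ and $x/K\le\beta_2$, where $K\ge1$ is known and $\hat\beta\sim\mathcal N(\beta,I_2/N)$. At $\beta_N=(0,-N^{-1/2})$ the dual solution is $(0,K)$. BM's box is centered at zero and scaled to the minimum-norm dual solution at $\beta=0$, so it misses $(0,K)$ when $K$ is large. Along $\beta_N$, their lower interval has limiting coverage at most
$$P(5\|Z\|_1+5+z_{1-\alpha}\ge K),\qquad Z\sim\mathcal N(0,I_2);$$
see Appendix C. This bound vanishes as $K\to\infty$. There is no conflict with their results, because the relevant Hoffman constant diverges along $\beta_N$. Theorem 5.3 covers this sequence.

**Example 2.2 (A weakly identified nuisance parameter).** Maximize $x_2$ subject to $|x_1|\le1$ and $x_2=\theta_kx_1+b_k$ for $k=1,2$. Suppose the coefficients are bounded and estimated, the system is feasible, and $\theta_1>0>\theta_2$. The multipliers on the two equations can be taken to be the convex weights $(-\theta_2,\theta_1)/(\theta_1-\theta_2)$. Slater's condition fails. As $\theta_1-\theta_2\to0$, the Hoffman constant diverges and the $\delta$-condition fails. Theorem 5.3 covers every such sequence.

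**Example 2.3 (Two unbounded optimal sets).** Let $p=d=1$. At $\mu=0$ the value is zero and both optimal sets are unbounded. At
$$(\rho,\beta,M)=cN^{-1/2}(1,1,1/R)$$
the solutions are $x=y=R$ and the value is $cR/\sqrt N$. A perturbation of the size of the sampling error thus moves the value by $R$ times that error.

## 3 Alternative Characterization of the Value

The Lagrangian is linear in the inputs:
$$
L_\mu(x,y)=\rho^\top x+y^\top(\beta-Mx)=g(x,y)^\top\mu,\qquad g(x,y)=(x,\ y,\ -yx^\top).
$$
Note that
$$
\|g(x,y)\|\le[x][y],\qquad \|g(x,y)-g(x,y')\|\le[x]\,\|y-y'\|,\tag{3.1}
$$
and symmetrically in $x$. Define
$$
X_I=\{x\mid\beta-Mx\in K_{I^c}\},\qquad Y_I=\{y\in K_I\mid M^\top y=\rho\}.
$$
Call $I$ *optimal* if both sets are nonempty. By complementary slackness, $X_I\subseteq X$ and $Y_I\subseteq Y$ for such $I$, and the support of any dual solution is optimal.

**Proposition 3.1.** *If $x^\circ\in X_I$ and $y^\circ\in Y_I$, then for all $x\in\mathbb R^d$ and $y\in K_I$,*
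$$
L_\mu(x,y)-v(\mu)=-(y-y^\circ)^\top M(x-x^\circ).\tag{3.2}
$$

*Proof.* Substitute $v(\mu)=\rho^\top x^\circ$, $y^\top\beta=y^\top Mx^\circ$ and $\rho=M^\top y^\circ$. ∎

The Lagrangian therefore equals the value as soon as *one* of its arguments is correct. We will search over the smaller argument and replace the larger by a stable estimate.

We measure three constraint qualifications by the margins
$$
\begin{aligned}
\gamma_X(\mu)&=\min_{\|r\|_1=1}\max\{0,\,-\rho^\top r,\,\max_i(Mr)_i\},\\
\gamma_Y(\mu)&=\min_{s\ge0,\ \|s\|_1=1}\max\{\|M^\top s\|_\infty,\,\beta^\top s\},\\
\gamma_I(\mu)&=\min_{s\in K_I,\ \|s\|_1=1}\|M^\top s\|_\infty\qquad(\gamma_\emptyset=\infty),
\end{aligned}
$$
and put $\gamma=\gamma_X\vee\gamma_Y$. Each finite margin is $1$-Lipschitz in $\|\cdot\|_\infty$. The first two are versions of Renegar's (1994) distances to infeasibility.

When the value is finite,
$$\operatorname{rec}X=\{r\mid Mr\le0,\ \rho^\top r\ge0\},\qquad \operatorname{rec}Y=\{s\ge0\mid M^\top s=0,\ \beta^\top s\le0\}.$$
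Hence $\gamma(\mu)>0$ if and only if $X$ or $Y$ is bounded. The margin $\gamma_I$ is positive whenever the rows of $M$ indexed by $I$ are linearly independent.

The next result, proved in Appendix B, explains why one bounded optimal set is enough.

**Proposition 3.2.** *Let $v(\mu)$ be finite. There are $c,C>0$ with the following property. Suppose $\mu'$ has an optimal pair with $\ell_1$-norms at most $R$, where $R\ge1$, and $e=\|\mu'-\mu\|_\infty\le c/R$. Then:*

1. *If $\gamma(\mu)>0$, then $|v(\mu')-v(\mu)|\le Ce$.*
2. *In all cases, there are $r\in\operatorname{rec}X$ and $s\in\operatorname{rec}Y$ with*
$$|v(\mu')-v(\mu)-s^\top(M'-M)r|\le C(e+e^2R^2).$$

## 4 Construction of confidence intervals

Let $\hat\mu$ estimate $\mu$, and let $\hat V\succeq0$ estimate its asymptotic variance. The tuning parameters are $R_N$, $\kappa_N$ and $\tau_N$. Put $\epsilon_N=\kappa_N/\sqrt N$.

**Plausible solutions.** For each $I$ with $|I|\le d$, define
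$$
\begin{aligned}
\hat X_I&=\{x\mid \|x\|_1\le R_N,\ \ (\hat Mx-\hat\beta)_i\le\epsilon_N[x]\ \ \forall i,\ \ (\hat Mx-\hat\beta)_i\ge-\epsilon_N[x]\ \ \forall i\in I\},\\
\hat Y_I&=\{y\in K_I\mid \|y\|_1\le R_N,\ \ \|\hat M^\top y-\hat\rho\|_\infty\le\epsilon_N[y]\}.
\end{aligned}
$$
Let $\hat{\mathcal I}$ collect the $I$ for which both sets are nonempty.

**Ridge estimates.** For $I\in\hat{\mathcal I}$, solve the quadratic programs
$$
\begin{aligned}
\hat x_I&=\arg\min_{x}\ \operatorname{dist}(\hat\beta-\hat Mx,K_{I^c})^2+N^{-1/2}\|x\|^2,\\
\hat y_I&=\arg\min_{y\in K_I}\ \|\hat\rho-\hat M^\top y\|^2+N^{-1/2}\|y\|^2.
\end{aligned}\tag{4.1}
$$

**Box.** If $\gamma(\hat\mu)>\epsilon_N$, set $\hat a_N=\infty$. Otherwise set
$$
\hat a_N=1+2\|\hat\rho\|_\infty\max\{1/\gamma_I(\hat\mu)\mid I\in\hat{\mathcal I},\ \gamma_I(\hat\mu)>\epsilon_N\},\tag{4.2}
$$
where an empty maximum is zero. The search radius for $I$ is
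$$
\hat m_I=\min\Big\{\hat a_N,\ \max_{x\in\hat X_I}\|x\|_1,\ \max_{y\in\hat Y_I}\|y\|_1\Big\}.
$$

**Intervals.** The Lagrangian is evaluated on
$$
\hat{\mathcal P}=\bigcup_{I\in\hat{\mathcal I}}\Big(\{(x,\hat y_I)\mid x\in\hat X_I,\ \|x\|_1\le\hat m_I\}\cup\{(\hat x_I,y)\mid y\in\hat Y_I,\ \|y\|_1\le\hat m_I\}\Big),
$$
with standard deviation estimate
$$\hat\sigma(x,y)=\max\big\{(g(x,y)^\top\hat Vg(x,y))^{1/2},\ \tau_N[x][y]\big\}.$$
The one-sided bounds are
$$
\hat v_U(\alpha)=\max_{\hat{\mathcal P}}\Big\{L_{\hat\mu}+\frac{z_{1-\alpha}\hat\sigma}{\sqrt N}\Big\},\qquad
\hat v_L(\alpha)=\min_{\hat{\mathcal P}}\Big\{L_{\hat\mu}-\frac{z_{1-\alpha}\hat\sigma}{\sqrt N}\Big\}.\tag{4.3}
$$
If $\hat{\mathcal P}$ is empty, set $\hat v_U=\infty$ and $\hat v_L=-\infty$. The two-sided interval is $CI_{1-\alpha}=[\hat v_L(\alpha/2),\hat v_U(\alpha/2)]$.

**Remark 4.1.** No bootstrap, sample splitting or grid is involved. Each $\hat Y_I$ is a polytope, as is the part of $\hat X_I$ in each orthant. Since $\hat\sigma$ is convex in each argument, (4.3) can be computed by enumerating vertices. Their number is polynomial in $p$ for fixed $d$, but can be exponential in $d$.

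## 5 Statistical properties

Let $\mathcal Q$ be a class of DGPs with finite values $v_0(Q)=v(\mu(Q))$. Write $\zeta_N=\sqrt N(\hat\mu-\mu(Q))$.

**Assumption 5.1.** There are matrices $V(Q)$ with $\sup_{\mathcal Q}\|V(Q)\|<\infty$, and positive numbers $\delta_N\to0$, such that
$$
\sup_{Q\in\mathcal Q}d_{\rm Pr}\big(\operatorname{Law}_Q(\zeta_N),\mathcal N(0,V(Q))\big)\le\delta_N,\qquad
\sup_{Q\in\mathcal Q}Q\big(\|\hat V-V(Q)\|>\delta_N\big)\to0 .
$$

**Assumption 5.2.** The sequences $R_N$ and $\kappa_N$ diverge, $\kappa_N=o(N^{1/4})$, and $\kappa_NR_N=o(\sqrt N)$. The sequence $\tau_N>0$ is bounded, and $\delta_N+R_N/\sqrt N=o(\tau_N^2)$.

Assumption 5.1 amounts to a uniform central limit theorem and uniformly consistent variance estimation. It allows $V(Q)$ to be singular. Assumption 5.2 permits any diverging $R_N=o(\sqrt N)$, with $\kappa_N$ diverging as slowly as desired.

A constant $\tau_N$ is always admissible, so $\delta_N$ need not be known. For i.i.d. sample means with uniformly bounded fourth moments, Yurinskii's coupling (Pollard, 2002, Chapter 10) allows $\delta_N$ to be a negative power of $N$. One may then take $R_N=N^{1/3}$, $\kappa_N=\sqrt{\log N}$ and $\tau_N=1/\log N$.

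Let $\mathcal Q_N$ consist of the $Q\in\mathcal Q$ for which some $I$ with $|I|\le d$ and some $(x,y)\in X_I\times Y_I$ satisfy
$$
\|x\|_1\vee\|y\|_1\le R_N,\qquad \max\{\gamma_X(\mu),\gamma_Y(\mu),\gamma_I(\mu)\}>2\kappa_N/\sqrt N.\tag{5.1}
$$

**Theorem 5.3.** *Suppose Assumptions 5.1 and 5.2 hold.*

*(a) The bounds are uniformly valid over $\mathcal Q_N$:*
$$
\limsup_{N\to\infty}\sup_{Q\in\mathcal Q_N}Q\big(v_0(Q)>\hat v_U(\alpha)\big)\le\alpha,\qquad
\limsup_{N\to\infty}\sup_{Q\in\mathcal Q_N}Q\big(v_0(Q)<\hat v_L(\alpha)\big)\le\alpha .
$$
*Hence so is $CI_{1-\alpha}$.*

*(b) Every fixed $Q\in\mathcal Q$ belongs to $\mathcal Q_N$ for all large $N$, and under $Q$,*
$$|\hat v_U(\alpha)-v_0|+|\hat v_L(\alpha)-v_0|=O_p(N^{-1/2}).$$

*(c) Let $\tau_N\to0$. Fix $Q$ such that $V(Q)g(x,y)$ is constant on $X\times Y$, as it is when both solutions are unique. Let $g_0$ be the value of $g$ at any optimal pair, and let $\sigma_0^2=g_0^\top V(Q)g_0$. Then*
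$$
\begin{aligned}
\sqrt N(\hat v_U(\alpha)-v_0)&=g_0^\top\zeta_N+z_{1-\alpha}\sigma_0+o_p(1),\\
\sqrt N(\hat v_L(\alpha)-v_0)&=g_0^\top\zeta_N-z_{1-\alpha}\sigma_0+o_p(1).
\end{aligned}
$$
*These are the Wald bounds, and their coverage is asymptotically exact if $\sigma_0>0$.*

Taking $\mathcal Q=\{Q\}$ and a constant $\tau_N$ gives all the conclusions of BM's main theorem, under fewer assumptions.

**Remark 5.4 (The size of $\mathcal Q_N$).** Minimizing $\|y\|_1$ over $Y$ yields a basic dual solution. Its support $I$ indexes linearly independent rows, so $|I|\le d$ and $\gamma_I>0$. This proves the first claim in (b). It also shows that $\mathcal Q_N$ contains every $Q\in\mathcal Q(R_N)$ with $\gamma(\mu)>2\epsilon_N$. In particular, for large $N$, $\mathcal Q_N$ contains each of the following.

- All of $\mathcal Q(R_N)$, if a fixed subsystem of the constraints bounds $x$. In that case $\gamma_X$ is bounded away from zero.
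- Any class with bounded inputs on which the matrix $(M^\top,-\rho)^\top$ has a bounded Hoffman constant. BM impose such a Hoffman bound for their upper and two-sided intervals. Up to the choice of norms, this constant is at least $1/\gamma_I$ (Peña, Vera and Zuluaga, 2021). It therefore bounds $y$, then $v_0$, and then $\operatorname{dist}(0,X)$.
- Any class with uniformly bounded objectives and feasible sets that satisfies Voronin's $\delta$-condition, since an optimal basis is then well conditioned.

Dropping the box removes the margin condition altogether.

**Theorem 5.5.** *Suppose Assumptions 5.1 and 5.2 hold, and set $\hat a_N=\infty$. Then Theorem 5.3(a) holds with $\mathcal Q(R_N)$ in place of $\mathcal Q_N$. Under a fixed $Q$, both bounds are within $O_p(N^{-1/2})$ of $v_0$ if $X$ or $Y$ is bounded, and within $O_p(R_NN^{-1/2})$ otherwise.*

### 5.1 Limits to Uniform Inference

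Consider i.i.d. observations from $\mathcal N(\mu,V)$, with $V\neq0$ known and $\hat\mu$ the sample mean. Let $\mu$ range over the finite-valued inputs in a known affine space parallel to $\mathcal L=\operatorname{range}V$. We identify a DGP with its $\mu$. An interval $C_N$ is *localized* at $\mu$ if $\sup_{t\in C_N}|t-v(\mu)|=O_p(N^{-1/2})$ under $\mu$.

Let $\mathcal M$ be the projection of $\mathcal L$ onto the coordinates of $M$. Call $\mu$ *critical* if
$$
s^\top Dr\ne0\quad\text{for some }D\in\mathcal M,\ r\in\operatorname{rec}X,\ s\in\operatorname{rec}Y.\tag{5.2}
$$
If $V$ is nonsingular, this says exactly that both optimal sets are unbounded. One of our lower bounds uses the condition
$$
(D^\top y,\ Dx,\ D)\in\mathcal L\quad\text{for all }D\in\mathcal M,\ x\in\mathbb R^d,\ y\in\mathbb R^p.\tag{5.3}
$$
It holds if $\rho$ and $\beta$ are unrestricted. It also holds if $\mathcal L$ is a coordinate subspace in which $\beta_i$ and $\rho_j$ are estimated whenever $M_{ij}$ is.

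**Theorem 5.6.** *(a) Suppose (5.3) holds, $\mu_0$ is critical, and $R_N\to\infty$. Any interval localized at $\mu_0$ has coverage tending to zero along some sequence $\mu_N=\mu_0+O(N^{-1/2})$ in $\mathcal Q(R_N)$. Any interval uniformly valid over $\mathcal Q(R_N)$ satisfies, for some $c>0$,*
$$\liminf_{N\to\infty}P_{\mu_0}\big(\operatorname{length}(C_N)\ge cR_N/\sqrt N\big)>0.$$

*(b) Suppose $V$ is nonsingular. Suppose also that at $\mu_0$ the set $Y$ is unbounded and some feasible point is not optimal. For every $c>0$, any interval that shrinks in probability to $v(\mu_0)$ under $\mu_0$ has coverage tending to zero along some sequence $\mu_N=\mu_0+O(N^{-1/2})$ in $\mathcal Q(c\sqrt N)$.*

Thus neither rate in (5.1) can be improved.

- Part (b) applies to programs with compact feasible sets, near which $\gamma_X$ is bounded away from zero. So $R_N$ cannot be replaced by $c\sqrt N$.
- In Example 2.3 with $R=R_N$, we have $\gamma_Y=c/\sqrt N$, and the argument for part (a) applies. So $\kappa_N$ cannot be replaced by a constant.

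Part (a) also shows that the slower rate in Theorem 5.5 is optimal when $V$ is nonsingular. Since $R_N$ may diverge arbitrarily slowly, a diagonal argument shows that localization at a critical point even rules out uniform validity over every fixed $\mathcal Q(R)$.

When $M$ is restricted, both optimal sets can be unbounded without $\mu$ being critical. The next result shows that (5.2) is the exact obstruction.

**Theorem 5.7.** *Let $\mathcal L$ be arbitrary, let Assumption 5.2 hold, and suppose $R_N=O(N^{1/4})$. There is an interval that is valid and localized at every fixed $\mu$, and uniformly valid over all $\mu\in\mathcal Q(R_N)$ at $\ell_\infty$-distance more than $2\epsilon_N$ from the critical set.*

*If instead $R_N/N^{1/4}\to\infty$, no such interval exists in some model satisfying (5.3).*

Finally, our bounds can be conservative outside the case in Theorem 5.3(c). Some conservativeness is unavoidable.

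**Proposition 5.8.** *Let $v=\max(\rho_1,\rho_2)$ be the value of $\rho^\top x$ over the unit simplex, with observations from $\mathcal N(\rho,I_2)$. Suppose that, under $\rho=(t,t)$ for each $t\in[0,1]$, an upper bound $U_N$ satisfies $(U_N-t)_+=O_p(N^{-1/2})$ and $P(U_N<t)\to\alpha$. Then $U_N$ is not uniformly valid over $\|\rho\|_\infty\le2$.*

## 6 Conclusion

The guarantees of BM's main theorem can be made uniform without known bounds or a bounded Hoffman constant. When all inputs are estimated, the obstacles are solutions of order $\sqrt N$ and programs with two unbounded optimal sets.

Our procedure does not dominate theirs in every respect. Its cost can be exponential in $d$, and we have not studied its finite-sample behavior. BM also obtain one-sided exactness from uniqueness on one side only, and one-sided uniformity from a known bound on one side with no restriction on the other. Our theorems do not imply those results. The optimal constant in the length at nonregular programs remains open.

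## Appendix A: Proofs of the Results in Section 5

Let $E_N=\{\|\hat\mu-\mu\|_\infty\le\epsilon_N\}$. Assumption 5.1 makes $\zeta_N$ uniformly asymptotically tight, so $\inf_{\mathcal Q}Q(E_N)\to1$. On $E_N$, for all $x$ and $y$,
$$
\|(\hat\beta-\hat Mx)-(\beta-Mx)\|_\infty\le\epsilon_N[x],\qquad
\|(\hat\rho-\hat M^\top y)-(\rho-M^\top y)\|_\infty\le\epsilon_N[y].\tag{A.1}
$$

### A.1 Proof of Theorems 5.3 and 5.5

Steps 1–3 prove coverage along an arbitrary sequence $Q_N\in\mathcal Q_N$. For Theorem 5.5, take $Q_N\in\mathcal Q(R_N)$ instead. Choose nonrandom $I,x,y$, depending on $N$, as in (5.1) or Remark 5.4.

**Step 1: the smaller solution is included in the search.** On $E_N$, (A.1) gives $x\in\hat X_I$ and $y\in\hat Y_I$. We claim that also $\|y\|_1\le\hat a_N$.

This is clear if $\hat a_N=\infty$ or $I=\emptyset$. Otherwise $\gamma(\hat\mu)\le\epsilon_N$, so $\gamma(\mu)\le2\epsilon_N$, and (5.1) forces $\gamma_I(\mu)>2\epsilon_N$. Then $\epsilon_N<\gamma_I(\hat\mu)\le\frac32\gamma_I(\mu)$. Since $M^\top y=\rho$,
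$$
\|y\|_1\le\frac{\|\rho\|_\infty}{\gamma_I(\mu)}\le\frac{\|\hat\rho\|_\infty+\epsilon_N}{\gamma_I(\mu)}\le\frac{3\|\hat\rho\|_\infty}{2\gamma_I(\hat\mu)}+\frac12\le\hat a_N .
$$
It follows that $\|x\|_1\wedge\|y\|_1\le\hat m_I$.

Suppose $\|x\|_1\le\|y\|_1$. Then $(x,\hat y_I)\in\hat{\mathcal P}$ on $E_N$, and (3.2) gives $L_\mu(x,\hat y_I)=v_0$. Hence
$$
\sqrt N\big(L_{\hat\mu}(x,\hat y_I)-v_0\big)=\hat g^\top\zeta_N,\qquad\hat g=g(x,\hat y_I).\tag{A.2}
$$
If $\|x\|_1>\|y\|_1$, the same holds for $(\hat x_I,y)$, and Steps 2–3 apply with the roles exchanged. Which case occurs is nonrandom.

**Step 2: the ridge estimate is nearly nonrandom.** Let $\bar y$ solve the second program in (4.1) with $\mu$ in place of $\hat\mu$. Apply Lemma B.2 with $(A,b,S,K)=(M^\top,\rho,K_I,\{0\})$, $u^*=y$ and $\lambda=N^{-1/2}$. (In the other case, use $(M,\beta,\mathbb R^d,K_{I^c})$ and $u^*=x$.) This gives $\|\hat y_I-\bar y\|\le\eta_N[\bar y]$, where
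$$
\eta_N=N^{1/4}\|\hat\mu-\mu\|\,(1+\sqrt{R_N})=O_p\big((R_N/\sqrt N)^{1/2}\big)=o_p(\tau_N).
$$

With $V=V(Q_N)$, define the nonrandom quantities
$$\bar g=g(x,\bar y),\qquad n=[x][\bar y],\qquad \bar\sigma=\max\{(\bar g^\top V\bar g)^{1/2},\ \tau_Nn\}.$$
By (3.1), $\|\bar g\|\le n$ and $\|\hat g-\bar g\|\le n\eta_N=o_p(\bar\sigma)$. Moreover,
$$
|\hat\sigma(x,\hat y_I)-\bar\sigma|\le n\big(\|\hat V\|^{1/2}\eta_N+\|\hat V-V\|^{1/2}+\sqrt p\,\tau_N\eta_N\big)=o_p(\bar\sigma).
$$
With $w=\bar g/\bar\sigma$, we obtain
$$
\hat g^\top\zeta_N/\hat\sigma(x,\hat y_I)=\big(w^\top\zeta_N+o_p(1)\big)\big(1+o_p(1)\big).\tag{A.3}
$$

**Step 3: coverage.** The vector $w$ is nonrandom, with $\|w\|\le1/\tau_N$ and $w^\top Vw\le1$. For $t>0$ and large $N$, the Prohorov bound gives
$$
Q_N(\pm w^\top\zeta_N>t)\le1-\Phi(t-2\delta_N/\tau_N)+2\delta_N\to1-\Phi(t).
$$
By (A.2), on $E_N$ the event $v_0>\hat v_U(\alpha)$ forces the ratio in (A.3) below $-z_{1-\alpha}$. Likewise, $v_0<\hat v_L(\alpha)$ forces it above $z_{1-\alpha}$. Letting $t\uparrow z_{1-\alpha}$ proves the coverage statements.

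From now on $Q$ is fixed, $N$ is large, and we work on $E_N$. Constants $C$ may depend on $Q$. By Remark 5.4 and Step 1, $\hat{\mathcal P}$ is nonempty.

**Step 4: every plausible set is optimal.** Let $I\in\hat{\mathcal I}$, $x\in\hat X_I$ and $y\in\hat Y_I$. By (A.1),
$$\operatorname{dist}(\beta-Mx,K_{I^c})\le C\epsilon_N[x],\qquad\|\rho-M^\top y\|\le C\epsilon_N[y].$$
Both bounds are at most $C\epsilon_N(1+R_N)\to0$. By Lemma B.1, $I$ is optimal and
$$
\operatorname{dist}(x,X_I)\le C\epsilon_N[x],\qquad\operatorname{dist}(y,Y_I)\le C\epsilon_N[y].\tag{A.4}
$$

At fixed points of $X_I$ and $Y_I$, the objectives in (4.1) are at most $C(\epsilon_N^2+N^{-1/2})\le CN^{-1/2}$. So the minimizers are bounded, and their sample residuals are at most $CN^{-1/4}$. By (A.1) and Lemma B.1,
$$
\|\hat x_I\|+\|\hat y_I\|\le C,\qquad\operatorname{dist}(\hat x_I,X_I)+\operatorname{dist}(\hat y_I,Y_I)\le CN^{-1/4}.\tag{A.5}
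$$

**Step 5: the search radius.** Let $\hat m=\max_I\hat m_I$, so that always $\hat m\le R_N$. If $X$ is bounded, (A.4) places each $\hat X_I$ within $o(1)$ of $X$, and hence $\hat m\le C$. The same holds if $Y$ is bounded.

If neither is bounded, then $\gamma(\hat\mu)\le\epsilon_N$, so the procedure of Theorem 5.3 uses (4.2). Every $I$ entering (4.2) has $\gamma_I(\mu)>0$. There are finitely many such $I$, so their margins $\gamma_I(\hat\mu)$ are bounded away from zero. Thus $\hat m\le\hat a_N\le C$.

**Step 6: length.** Take $(x,y)\in\hat{\mathcal P}$, generated by $I$, and let $(x^\circ,y^\circ)$ be its projection onto $X_I\times Y_I$. One coordinate satisfies (A.5). The other satisfies (A.4) and has norm at most $\hat m$. By (3.2),
$$
\big|\sqrt N(L_{\hat\mu}(x,y)-v_0)-g(x,y)^\top\zeta_N\big|\le C\kappa_NN^{-1/4}(1+\hat m).\tag{A.6}
$$
Also $\|g(x,y)\|\le[x][y]\le C(1+\hat m)$. Both bounds therefore lie within
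$$CN^{-1/2}(1+\hat m)\big(1+\|\zeta_N\|+\|\hat V\|^{1/2}\big)$$
of $v_0$. Together with Step 5, this proves Theorem 5.3(b) and completes the proof of Theorem 5.5.

**Step 7: the Wald expansion.** For Theorem 5.3(c), the set $\hat{\mathcal P}$ is bounded. By (A.4) and (A.5), $g(x,y)=g(x^\circ,y^\circ)+o(1)$ uniformly over it. The vectors $g(x^\circ,y^\circ)-g_0$ are bounded and lie in $\ker V(Q)$. The projection of $\zeta_N$ onto this kernel is $o_p(1)$. Hence, uniformly over $\hat{\mathcal P}$,
$$g(x,y)^\top\zeta_N=g_0^\top\zeta_N+o_p(1),\qquad\hat\sigma(x,y)=\sigma_0+o_p(1).$$
The claim follows from (A.6). ∎

### A.2 Proof of Theorem 5.6

In the Gaussian model, if $\sqrt N\|\mu_N-\mu_0\|\le h$, the sample laws under $\mu_N$ and $\mu_0$ are contiguous and have total variation distance at most $Ch$. In particular, if an interval contains $v(\mu_N)$ with probability tending to zero under $\mu_0$, the same is true under $\mu_N$.

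**Part (a).** Take $D,r,s$ from (5.2), with $\|r\|_1=\|s\|_1=1$, and an optimal pair $(x_0,y_0)$ at $\mu_0$. For $h>0$, put $t=R_N/2$ and
$$
x=x_0+tr,\qquad y=y_0+ts,\qquad \mu_N=\mu_0+\frac{h}{t\sqrt N}\,(D^\top y,\ Dx,\ D).
$$
The pair $(x,y)$ is optimal at $\mu_0$. The perturbation changes neither $\beta-Mx$ nor $\rho-M^\top y$, so $(x,y)$ is also optimal at $\mu_N$. By (5.3), $\mu_N$ lies in the model. For large $N$ it belongs to $\mathcal Q(R_N)$ and satisfies $\sqrt N\|\mu_N-\mu_0\|\le Ch$. Finally,
$$
v(\mu_N)-v(\mu_0)=\frac{h\,y^\top Dx}{t\sqrt N}=\frac{hR_N}{2\sqrt N}\big(s^\top Dr+o(1)\big).
$$
Under $\mu_0$, a localized interval contains $v(\mu_N)$ with probability tending to zero. This proves the first claim.

Under $\mu_0$, a uniformly valid interval contains both $v(\mu_0)$ and $v(\mu_N)$ with probability at least $1-2\alpha-Ch-o(1)$. Choosing $h$ small proves the second claim.

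**Part (b).** Take $s\in\operatorname{rec}Y$ with $\|s\|_1=1$, and a feasible nonoptimal $x$. Then $0\le s^\top(\beta-Mx)=\beta^\top s\le0$. Put
$$t=c\sqrt N,\qquad D=\mathbf 1\rho^\top/t,\qquad \mu_N=(\rho,\ \beta+Dx,\ M+D),$$
where $\mathbf 1$ is the vector of ones. The slack of $x$ is unchanged, and $(M+D)^\top(ts)=\rho$. So $(x,ts)$ is optimal at $\mu_N$, and $\mu_N\in\mathcal Q(c\sqrt N)$ for large $N$. The value $v(\mu_N)=\rho^\top x$ is a fixed number below $v(\mu_0)$, while $\mu_N-\mu_0=O(N^{-1/2})$. Contiguity completes the proof. ∎

### A.3 Proof of Theorem 5.7

**Step 1: construction.** Let $q$ be the $1-\alpha$ quantile of $\chi^2_{\operatorname{rank}V}$, and let $V^+$ be the pseudoinverse of $V$. Let $C_N^*$ be the convex hull of
$$
\{v(\mu')\mid\mu'\in\mathcal Q(R_N),\ N(\hat\mu-\mu')^\top V^+(\hat\mu-\mu')\le q\}.
$$
It has coverage at least $1-\alpha$ throughout $\mathcal Q(R_N)$. Report $C_N^*$ if $\hat\mu$ is at $\ell_\infty$-distance more than $\epsilon_N$ from the critical set. Otherwise report $CI_{1-\alpha}$.

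If $\mu$ is more than $2\epsilon_N$ from the critical set, then $C_N^*$ is reported on $E_N$. This gives uniform validity.

If a fixed $\mu$ lies in the closure of the critical set, then $CI_{1-\alpha}$ is reported on $E_N$, and Theorem 5.3 applies.

At any other fixed $\mu$, $C_N^*$ is reported with probability tending to one. All $\mu'$ defining it are within $O_p(N^{-1/2})$ of $\mu$. Since $\mu$ is not critical, the term $s^\top(M'-M)r$ in Proposition 3.2 vanishes. Hence, uniformly over these $\mu'$,
$$|v(\mu')-v(\mu)|=O_p(N^{-1/2}+R_N^2/N)=O_p(N^{-1/2}).$$

**Step 2: sharpness.** Let $\rho,\beta\in\mathbb R^2$ be unrestricted, and let
$$M=\begin{pmatrix}1&\theta\\ \theta&0\end{pmatrix},\qquad\theta\in\mathbb R.$$
Let $\mu_0$ have $\rho=(1,0)$, $\beta=0$ and $\theta=0$, so that $v(\mu_0)=0$.

No input with $\rho_1>0$ is critical. If $\theta\ne0$, then $M$ is invertible and $\operatorname{rec}Y=\{0\}$. If $\theta=0$, finiteness forces $\rho_2=0$. All recession directions then have $r_1=s_1=0$, so $s^\top Dr=0$ for $D\in\mathcal M$.

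Now take $\theta=N^{-1/2}$ and $t=R_N/2$, so that $\theta t\to0$. Put $x=(-\theta t,t)$ and $y=(1-\theta t,t)$, and define $\mu_N$ by
$$\beta=Mx=(0,-\theta^2t),\qquad\rho=M^\top y=(1,\theta-\theta^2t).$$
For large $N$, the pair $(x,y)$ is optimal, $\mu_N\in\mathcal Q(R_N)$, and $\|\mu_N-\mu_0\|_\infty\le N^{-1/2}$. But $\sqrt N\,v(\mu_N)=-R_N^2/(4\sqrt N)\to-\infty$. By contiguity, any interval localized at $\mu_0$ has vanishing coverage along $\mu_N$. ∎

### A.4 Proof of Proposition 5.8

By sufficiency, treat $U_N$ as a possibly randomized function of $\hat\rho$. Draw $t$ uniformly from $[0,1]$, and set $\rho=(t+h/\sqrt N,\ t-h/\sqrt N)$. Let $\pi_N(h)$ be the resulting average noncoverage probability. Then $\pi_N(0)\to\alpha$.

Put
$$\bar\rho=\tfrac12(\hat\rho_1+\hat\rho_2),\quad S=\sqrt N(\bar\rho-t),\quad T=\tfrac12\sqrt N(\hat\rho_1-\hat\rho_2),\quad W=\sqrt N(U_N-\bar\rho).$$
The variables $t$, $S\sim\mathcal N(0,\frac12)$ and $T\sim\mathcal N(h,\frac12)$ are independent. Up to $O(N^{-1/2})$ in total variation, $\bar\rho$ is therefore uniform on $[0,1]$ and independent of $(S,T)$. Noncoverage means $S<|h|-W$, and $W$ is a (randomized) function of $(\bar\rho,T)$. Hence
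$$
\pi_N(h)=\mathrm E\big[\Phi(\sqrt2(|h|-W))\,e^{2hT-h^2}\big]+o(1),
$$
where the expectation takes $\bar\rho$ uniform and $T\sim\mathcal N(0,\frac12)$ independently.

For large $B$, the rate assumption and Fatou's lemma give $\limsup_NP(W>B)<1/8$. Also $\Phi(\sqrt2B)P(W<-B)\le\alpha+o(1)$, so $\limsup_NP(W<-B)<5/8$. Thus $P(|W|\le B)\ge1/4$ for large $N$.

Since $\cosh(2hT)\ge1$, there is $c>0$ such that, for $h\in(0,1)$,
$$\tfrac12\big(\pi_N(h)+\pi_N(-h)\big)\ge e^{-h^2}(\alpha+ch)-o(1).$$
For small $h$, the limit of the right side exceeds $\alpha$. ∎

## Appendix B: Supporting and Auxiliary Lemmas

**Lemma B.1.** *For fixed $\mu$ there are $c,C>0$ such that the following hold for all $I$, $x\in\mathbb R^d$ and $y\in K_I$.*

1. *If $\operatorname{dist}(\beta-Mx,K_{I^c})\le c$ and $\|\rho-M^\top y\|\le c$, then $I$ is optimal.*
2. *If $I$ is optimal, then $\operatorname{dist}(x,X_I)\le C\operatorname{dist}(\beta-Mx,K_{I^c})$ and $\operatorname{dist}(y,Y_I)\le C\|\rho-M^\top y\|$.*

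*Proof.* If $I$ is not optimal, then $\beta\notin M\mathbb R^d+K_{I^c}$ or $\rho\notin M^\top K_I$. These cones are finitely generated, hence closed, so the corresponding distance is positive. There are finitely many $I$, which proves the first claim. The second is Hoffman's (1952) theorem: the distance to the solution set of a fixed feasible linear system is at most a constant times the norm of the constraint violation. ∎

**Lemma B.2.** *Let $S$ and $K$ be closed convex sets, and let $\lambda>0$. Let $u$ minimize $\operatorname{dist}(b-Au,K)^2+\lambda\|u\|^2$ over $S$, and define $\hat u$ likewise from $(\hat A,\hat b)$. Suppose $\|\hat A-A\|\vee\|\hat b-b\|\le e$, and $b-Au^*\in K$ for some $u^*\in S$. Then*
$$\|\hat u-u\|\le e\lambda^{-1/2}\big(1+\|u^*\|^{1/2}\big)[u].$$

*Proof.* Let $k$ be the projection of $b-Au$ onto $K$, and put $\xi=b-Au-k$. Define $\hat k$ and $\hat\xi$ similarly. The pair $(u,k)$ minimizes $\|b-Au-k\|^2+\lambda\|u\|^2$ over $S\times K$. Its first-order condition is
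$$
\xi^\top\big(A(u'-u)+k'-k\big)\le\lambda u^\top(u'-u)\qquad\text{for all }(u',k')\in S\times K.\tag{B.1}
$$
Taking $(u',k')=(u^*,b-Au^*)$ gives
$$\|\xi\|^2\le\lambda\|u\|\|u^*\|.\tag{B.2}$$

Put $h=\hat u-u$, $q=\hat Ah+\hat k-k$, and $f=\hat b-b-(\hat A-A)u$. Then $\hat\xi-\xi=f-q$ and $\|f\|\le e[u]$. Add (B.1) at $(\hat u,\hat k)$ to its counterpart for $(\hat A,\hat b)$ at $(u,k)$. This yields
$$
\lambda\|h\|^2\le(f-q)^\top q+\xi^\top(\hat A-A)h\le\tfrac14e^2[u]^2+e\|\xi\|\|h\|.
$$
Hence $\|h\|\le e[u]/(2\sqrt\lambda)+e\|\xi\|/\lambda$. Now use (B.2) and $\|u\|^{1/2}\le[u]$. ∎

**Proof of Proposition 3.2.** Let $(x',y')$ be the given optimal pair, and let $I$ be the support of $y'$. Its residuals at $\mu$ are at most $CeR$. For small $c$, Lemma B.1 shows that $I$ is optimal at $\mu$ and that $(x',y')$ is within $CeR$ of $X_I\times Y_I$. Every nonempty polyhedron is the sum of a polytope and its recession cone, so
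$$x'=x^\circ+r+u,\qquad y'=y^\circ+s+w,$$
where

- $x^\circ\in X_I$ and $y^\circ\in Y_I$ have norm at most $C$;
- $r\in\operatorname{rec}X_I\subseteq\operatorname{rec}X$ and $s\in\operatorname{rec}Y_I\subseteq\operatorname{rec}Y$ have norm at most $CR$;
- $u$ and $w$ have norm at most $CeR$, and $w$ vanishes outside $I$.

Applying (3.2) at both $\mu$ and $\mu'$ gives
$$v(\mu')-v(\mu)=g(x',y^\circ)^\top(\mu'-\mu)=g(x^\circ,y')^\top(\mu'-\mu).$$
If $X$ is bounded, then $r=0$ and $\|x'\|\le C$. If $Y$ is bounded, then $\|y'\|\le C$. This proves the first claim.

For the second claim, (3.2) at $\mu'$ gives
$$v(\mu')=L_{\mu'}(x^\circ,y^\circ)+(s+w)^\top M'(r+u).$$
The first term is $v(\mu)+O(e)$. Since $M^\top s=0$ and $(Mr)_i=0$ for $i\in I$, we have $(s+w)^\top M(r+u)=w^\top Mu=O(e^2R^2)$. Finally,
$$(s+w)^\top(M'-M)(r+u)=s^\top(M'-M)r+O(e^2R^2).\qquad∎$$

## Appendix C: Details on Example 2.1

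Here we use BM's notation. At $\beta=0$, the vector $(1,0)$ is dual optimal, so the minimum-norm dual solution has norm at most one. BM's Lemma C.1 states that their estimate $\hat y$ is consistent for this solution. By contiguity, under $\beta_N$ we have $\|\hat y\|\le1+o_p(1)$, and their box radius satisfies $\hat a_N\le5+o_p(1)$.

Their lower system has one stochastic row, $\beta^\top y\le v$, whose standardization equals one. The dual form of their statistic gives $\hat T_N(v)\ge-\hat a_N\|\hat\beta\|_1-v$. Their simulated statistic is at most $(\hat y^\top\zeta_\beta^*)_+$, where $\zeta^*_\beta$ is the bootstrap counterpart of $\sqrt N(\hat\beta-\beta)$. So their critical value is at most $z_{1-\alpha}+o_p(1)$, uniformly in $v$.

Every accepted $v$ therefore satisfies
$$\sqrt N\,v\ge-5\big(\|Z\|_1+1\big)-z_{1-\alpha}-o_p(1),\qquad Z=\sqrt N(\hat\beta-\beta_N).$$
The true value is $-K/\sqrt N$, which gives the stated bound.
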